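\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}

\title{Radio Networks of Known Topology:\\ Optimal Schedules and Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collisions and erasures limit the speed at which information spreads over a multi-hop wireless network, even when its topology is known. We determine this speed in the worst case for undirected radio networks with $n$ nodes, maximum degree $\Delta$ and source eccentricity $D$. For error-free links, we give a deterministic polynomial-time construction of a schedule that broadcasts $k$ messages in $D+O((k+\log n)\log\Delta)$ slots, together with a matching lower bound. In particular, a single-message schedule of length $D+O(\log^2 n)$ can be computed deterministically, which was previously known only with randomisation. When links deliver packets with probability $\theta$, we show that random linear coding completes the task in $(1+\varepsilon)D/\theta+O((k+\log n)\log\Delta)$ slots for any fixed $\varepsilon,\theta>0$, with no feedback and with logarithmic headers. The coefficient $1/\theta$ is optimal. Finally, we obtain gossiping schedules of length $2D+O(\Delta\log n/\log\Delta)$, which meets the known lower bound in order for all degrees. All schemes rest on one structural fact: every graph contains a system of interference-free paths from which each node is reached with only logarithmically many additional hops.
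\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{D}{elivering} data from one terminal to all the others is a basic task of a multi-hop wireless network. Its standard abstraction is the radio network model of Chlamtac and Kutten \cite{CK}, in which a node receives a packet only if exactly one of its neighbours transmits. When the topology is known, transmissions can be planned in advance, and the resulting completion time is a benchmark for every distributed protocol. At least $D$ slots are needed, where $D$ is the largest distance from the source. The question is how much interference adds to this figure.

For a single message, the problem has a long history. Chlamtac and Weinstein \cite{CW} gave schedules of length $O(D\log^2 n)$ for networks of $n$ nodes, and Alon et al.\ \cite{ABLP} showed that $\Omega(\log^2 n)$ slots may be needed already for $D=2$. Gaber and Mansour \cite{GM} made the polylogarithmic term additive, and Elkin and Kortsarz \cite{EK} reduced the length to $O(D+\log^4 n)$. G\k{a}sieniec, Peleg and Xin \cite{GPX} then reached $D+O(\log^2 n)$ with a randomised construction, and $D+O(\log^3 n)$ with a deterministic one. Later deterministic constructions yield $O(D+\log^2 n)$, due to Kowalski and Pelc \cite{KP}, and $D+O(\log^3 n/\log\log n)$, due to Cicalese, Manne and Xin \cite{CMX}. Each of these gives up either the coefficient of $D$ or the order of the additive term.

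A second line of work considers $k$ messages and unreliable links. Ghaffari, Haeupler and Khabbazian \cite{GHK} used random linear coding \cite{Ho} to broadcast in $O(D+k\log n+\log^2 n)$ slots over error-free links, and showed that the term $k\log n$ can be necessary \cite{GHKlb}. Censor-Hillel et al.\ \cite{CHHZ} observed that the scheme of \cite{GPX} loses a factor $\log n$ under random erasures. They restored the linear dependence on $D$ at the cost of a factor $\log\log n$ in the other terms, and asked whether $O(D+k\log n+\mathrm{polylog}\,n)$ is attainable. The bound $O(D+k\log n+\log^2 n)$ was subsequently reported for this setting in \cite{XX}. For gossiping, where every node has data for all the others, the best known lengths are $O(D+\Delta\log n)$ \cite{GPX} and, for $\Delta=\Omega(\log n)$, $O(D+\Delta\log n/(\log\Delta-\log\log n))$ \cite{CMX}. Here $\Delta$ is the maximum degree, and the known lower bound is $\Omega(D+\Delta\log n/\log\Delta)$.

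To the best of our knowledge, several basic questions have thus remained open. It is not known whether length $D+O(\log^2 n)$ can be attained by a deterministic polynomial-time construction, nor how the optimal broadcast time depends on the degree. Under erasures, the coefficient of $D$ has not been determined, and for gossiping a gap persists at small degrees. The schemes of \cite{GPX,CMX,GHK,CHHZ} share an obstacle in this respect. They forward data along the paths of a ranked breadth-first tree. Paths of equal rank do not interfere, but up to $\log n$ different ranks have to take turns on the channel.

In this paper we remove the need for such turns. If two paths interfere, they are close to each other. The one of lower rank can then be fed from the other through a short detour, and no route needs more than $\log n$ detours. The remaining paths, which we call \emph{lanes}, operate simultaneously, while the detours are served by ALOHA-type access. Our contributions are the following:
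\begin{itemize}
\item for error-free links, we construct in deterministic polynomial time a schedule for $k$ messages of length $D+O((k+\log n)\log\Delta)$, and we prove that the order of the additive term is optimal in the worst case;
\item for links that succeed with probability $\theta$, we attain $(1+\varepsilon)D/\theta+O((k+\log n)\log\Delta)$ slots for fixed $\varepsilon$ and $\theta$. Data therefore travel through any network asymptotically as fast as over an isolated path;
\item we construct gossiping schedules of length $2D+O(\Delta\log n/\log\Delta)$ for every $\Delta$, closing the gap left in \cite{CMX}.
\end{itemize}

Sec.~\ref{sec:model} introduces the model, and Sec.~\ref{sec:lanes} builds the lanes. Sec.~\ref{sec:limits} derives the lower bound for broadcast and shows how to achieve it. Erasures are treated in Sec.~\ref{sec:erasures} and gossiping in Sec.~\ref{sec:gossip}. Sec.~\ref{sec:concl} concludes the paper.

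\section{System Model and Preliminaries}\label{sec:model}

The network is a known, connected, undirected graph with $n\geq3$ nodes, maximum degree $\Delta$ and a source $s$. The \emph{level} $\ell(v)$ of a node is its distance from $s$, and $D:=\max_v\ell(v)$. Levels of adjacent nodes differ by at most one. We write $\log$ for the binary logarithm and set $L:=\lfloor\log\Delta\rfloor+1$.

Time is slotted, and in each slot a node either sends one packet or listens. A listening node $v$ receives the packet of a neighbour $u$ if and only if no other neighbour of $v$ transmits and the link $(u,v)$ is not erased in that slot. In every slot, each directed link is unerased with probability at least $\theta\in(0,1]$. Erasure patterns are independent across slots and independent of the choices of the protocol, but they may be arbitrarily correlated within a slot. This covers both the sender faults and the receiver faults of \cite{CHHZ}. We call the links \emph{error-free} if $\theta=1$. Neither collision detection nor feedback is available.

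In the \emph{broadcast} task, $s$ holds $k$ messages that every node has to learn. A packet has the size of one message, plus a header where stated. Nodes other than $s$ stay silent until they have received a packet. In the \emph{gossiping} task, every node starts with a message, all nodes have to learn all messages, and packets have unlimited size, as in \cite{GPX,CMX}.

We rely on three results from the literature.
\begin{itemize}
\item[(F1)] \emph{Linear multicast} \cite{Jaggi}. Consider an acyclic network with unit-capacity edges, a source and $N$ sinks, in which every cut between the source and a sink has at least $k$ edges. Over any finite field with more than $N$ elements, a linear code delivering $k$ symbols to all sinks can be found in deterministic polynomial time.
\item[(F2)] \emph{Single-message bound} \cite{ABLP}. For all large $m$ there is a network with at most $m$ nodes and source eccentricity $2$ in which every broadcast takes $\Omega(\log^2 m)$ slots.
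\item[(F3)] \emph{Throughput bound} \cite[Lemma~2.2]{GHKlb}. For all large $m$ there is a bipartite graph of senders and non-isolated receivers, with fewer than $m$ nodes, such that for any set of transmitting senders only a fraction $O(1/\log m)$ of the receivers has exactly one transmitting neighbour.
\end{itemize}

\section{Interference-Free Lanes}\label{sec:lanes}

Fix an integer $h\geq1$. A \emph{lane} of tier $j\geq0$ is a path $x_0,\dots,x_h$ with $\ell(x_i)=jh+i$. We call $x_0$ its \emph{head} and $x_h$ its \emph{tail}. A \emph{lane system} is a set of lanes in which any two lanes of the same tier share no node and are joined by no edge.

Given a lane system, consider walks that may cross any edge at cost $1$, and any lane of the system, from head to tail, at cost $0$. Let $d(v)$ be the least cost of such a walk from $s$ to $v$.

\begin{prop}\label{prop:lanes}
For every $h\geq1$, a lane system with
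\begin{equation}\label{eq:depth}
d(v)\leq h-1+(2h+1)\log n\qquad\text{for all }v
\end{equation}
can be computed in deterministic polynomial time.
\end{prop}
\begin{IEEEproof}
We process the levels $jh$ for $j=\lfloor D/h\rfloor,\dots,1$, using tokens with integer ranks. At the start of step $j$, some nodes of level $jh$ hold a token from the previous step. Every other node of that level receives a new token of rank $0$. We then apply the following rule for as long as possible.

\emph{Merging rule.} Take two tokens at distance at most $2h+1$ in the graph. Remove the one of smaller rank, breaking ties arbitrarily, and let its node \emph{point} to the node of the other. If the ranks were equal, increase the rank of the surviving token by one.

Each remaining token is then moved $h$ hops along a shortest path towards $s$, and the path it covers becomes a lane of tier $j-1$. The tails of two such lanes are at distance at least $2h+2$, so the lanes are at distance at least $2$. We thus obtain a lane system, and the tokens arrive at distinct nodes.

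The sum of $2^{\mathrm{rank}}$ over the existing tokens grows by one when a token is created, and it never grows otherwise. At most $n$ tokens are created, so no rank exceeds $\log n$. Let $\rho(u)$ be the rank of the token of $u$ when it is removed or moved away. If $u$ points to $u'$, then $\rho(u')>\rho(u)$. If $u$ is the tail of a lane with head $u'\neq s$, then $\rho(u')\geq\rho(u)$.

From any node $v$, at most $h-1$ hops towards $s$ lead to a level divisible by $h$. From there, follow pointers, and lanes from tail to head, until $s$ is reached. At most $\log n$ pointers are used, and each can be replaced by at most $2h+1$ edges. Reversing the walk gives \eqref{eq:depth}.
\end{IEEEproof}

The bound on the ranks is the familiar one for ranked trees \cite{GM,GPX}. The difference is that tokens merge whenever they are close, whether or not they have a common parent. As a result, ranks play no role once the lanes have been built.

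Since the graph is undirected, $|d(u)-d(v)|\leq1$ for adjacent nodes. We call a node $v\neq s$ \emph{edge-fed} if it has a neighbour $u$ with $d(u)=d(v)-1$, and \emph{lane-fed} otherwise. The last step of a cheapest walk shows that a lane-fed node is the tail of a lane, necessarily unique, whose head has the same value of $d$.

Edge-fed nodes will be reached by random access. We say that a set $S$ of nodes \emph{serves $v$ through $u$} if $v\notin S$, the only neighbour of $v$ in $S$ is $u$, and $d(u)=d(v)-1$. A \emph{random access set} is drawn as follows. Pick $a\in\{0,1,2\}$ and $i\in\{1,\dots,L\}$ uniformly and independently. Then include each node $u$ with $d(u)\equiv a \pmod 3$ independently with probability $2^{-i}$. These are the probabilities of the Decay protocol \cite{BGI}. Applying them to layers of a virtual distance, rather than to levels, is an idea of \cite{GHK}. The following standard estimate is proven in App.~\ref{app:access}.

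\begin{lemma}\label{lem:access}
A random access set serves each edge-fed node with probability at least $1/(18L)$. Moreover, given non-negative rational weights on the edge-fed nodes, a set serving at least a fraction $1/(18L)$ of the total weight can be found in deterministic polynomial time.
\end{lemma}

\section{Broadcast Performance Limits}\label{sec:limits}

We first consider error-free links. A schedule specifies which nodes transmit in each slot, and which function of their received packets they send. Since a packet has the size of a message, every node other than $s$ must receive at least $k$ packets. We bound the time this takes from below, and then give a construction that meets the bound.

\subsection{A lower bound on the broadcast time}

\begin{prop}\label{prop:lower}
There are constants $c>0$ and $\Delta_0$ with the following property. Let $k\geq1$, $\Delta_0\leq\Delta\leq n/2$ and $3\log n/\log\Delta\leq D\leq n/2$. Then some network with at most $n$ nodes, degrees at most $\Delta$ and source eccentricity $D$ requires at least
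\[
D+c\,(k+\log n)\log\Delta
\]
slots before every node other than $s$ has received $k$ packets.
\end{prop}
\begin{IEEEproof}
It suffices to give one network for each of the terms $k\log\Delta$ and $\log n\log\Delta$, and to take the worse of the two.

For the first term, take the graph of (F3) with $m=\Delta-1$. Join all its senders to the last node of a path of length $D-2$ that starts at $s$. The senders cannot transmit before slot $D$, and from then on a fraction $O(1/\log m)$ of the receivers obtains a packet in each slot. Hence $D-1+\Omega(k\log\Delta)$ slots are needed.

For the second term, let $H$ be the network of (F2) with $m=\lfloor\Delta/2\rfloor$, and let $j=\lfloor\log(n/2)/\log m\rfloor\geq1$. Start from one copy of $H$, and make each of its non-source nodes the source of a new copy. Repeat until there are $j$ stages of copies. The result has at most $m^j\leq n/2$ nodes, degrees below $2m$, and eccentricity $2j$, which is at most $D$ for large $\Delta_0$. Connect $s$ to the source of the first copy by a path of length $D-2j$.

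The copies attached below a node are silent until that node has received a packet. Its first packet therefore comes from within the copy to which it belongs as a non-source node. By (F2), every copy contains a node that is first reached $\Omega(\log^2m)$ slots after the source of that copy. Following such nodes through the $j$ stages gives a total of $D-2j+\Omega(j\log^2 m)$ slots. For large $\Delta_0$ this is $D+\Omega(\log n\log\Delta)$.
\end{IEEEproof}

The argument applies to every execution, so it also covers randomised protocols and links with erasures.

\subsection{Achievability via a deterministic construction}

\begin{prop}\label{prop:det}
Let the messages be symbols of a given finite field with at least $n$ elements. Over error-free links, a schedule that broadcasts $k$ messages in at most
\[
D+6J,\qquad J:=\lceil72L(k+4\log n)\rceil,
\]
slots can be computed in deterministic polynomial time. Packets carry no header. For $k=1$, no coding and no assumption on the alphabet are needed.
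\end{prop}
\begin{IEEEproof}
Take the lanes of Prop.~\ref{prop:lanes} with $h=1$, so that $d(v)\leq3\log n$. The schedule consists of epochs $e=1,\dots,J$, each with a set $S_e$ to be chosen below. In epoch $e$, a node of level $\ell$ transmits
\begin{itemize}
\item in its \emph{access slot} $\ell+6e-5$, if it belongs to $S_e$;
\item in its \emph{lane slot} $\ell+6e-2$, if it is the head of a lane.
\end{itemize}

\emph{Receptions.} Nodes that transmit simultaneously have levels congruent modulo $3$. If two of them lie in the closed neighbourhood of one node, their levels are therefore equal, and they are using the same type of slot in the same epoch. It follows that every tail receives the lane packet of its head in every epoch. Likewise, if $S_e$ serves $y$ through $w$, then $y$ receives the access packet of $w$. In both cases the reception precedes the lane slot of the receiver in epoch $e$.

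For a node $u$, let $r(u)$ be the node obtained by moving from tail to head for as long as the current node is lane-fed. Then $r(u)$ is either $s$ or edge-fed, and $d(r(u))=d(u)$. Define
\[
F_e(u):=\begin{cases}
s&\text{if }r(u)=s,\\
w&\text{if }S_e\text{ serves }r(u)\text{ through }w,\\
u&\text{otherwise.}
\end{cases}
\]
Whenever $F_e(u)\neq u$, epoch $e$ contains a time-ordered chain of receptions from $F_e(u)$ to $u$. This chain ends before any transmission of $u$ in a later epoch.

\emph{Choice of the sets.} As a device for the construction, mark each epoch independently with probability $1/2$. For each node $v$, put $X^v_J=v$. Let $X^v_{e-1}=F_e(X^v_e)$ if epoch $e$ is marked, and $X^v_{e-1}=X^v_e$ otherwise. If $X^v_0=s$, then a time-ordered chain of receptions leads from $s$ to $v$ using marked epochs only. Set $f(s):=0$ and $f(u):=2^{d(u)}$ for $u\neq s$, and let
\[
\Psi_e:=\sum_v\ex[f(X^v_e)],\qquad\text{so that}\quad\Psi_J\leq n^4 .
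\]
We choose $S_J,\dots,S_1$ in this order. The law of $X_e^v$ depends only on $S_{e+1},\dots,S_J$, and it can be computed exactly in polynomial time. Give each edge-fed node $y$ the weight
\[
\sum_{u:\,r(u)=y}f(u)\sum_v\pr\{X^v_e=u\},
\]
and take $S_e$ from Lemma~\ref{lem:access}. The map $F_e$ never increases $f$, and it at least halves $f(u)$ if $r(u)$ equals $s$ or is served. Such nodes $u$ account for at least a fraction $1/(18L)$ of $\Psi_e$. Since the epoch is marked with probability $1/2$, we get $\Psi_{e-1}\leq(1-1/(72L))\Psi_e$. Hence, for every $v$,
\begin{equation}\label{eq:fail}
\pr\{X^v_0\neq s\}\leq\Psi_0\leq n^4\exp(-k-4\log n)\leq2^{-k}.
\end{equation}

Now fix a node $v$ and a set $Z$ of at most $k-1$ epochs. With probability at least $2^{-(k-1)}$, no epoch of $Z$ is marked. By \eqref{eq:fail}, some marking has this property and also satisfies $X_0^v=s$. There is thus a time-ordered chain of receptions from $s$ to $v$ that avoids the epochs of $Z$. For $k=1$ this completes the proof: scheduled nodes send the message if they have it, and otherwise stay silent.

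\emph{Coding.} Let $T=D+6J$, and build an acyclic network with a vertex $(u,t)$ for each node $u$ and each $t=0,\dots,T$. Join $(u,t-1)$ to $(u,t)$ by $k$ parallel edges. For each transmission of a node $u$ in slot $t$, add a vertex with one edge from $(u,t-1)$ and one edge to $(y,t)$ for each node $y$ that receives it.

Deleting fewer than $k$ edges leaves at least one edge of every parallel bundle, and it affects transmissions of at most $k-1$ epochs. By the previous step, $(v,T)$ remains reachable from $(s,0)$ for every $v$. Fact (F1) then provides a linear code for the $n-1$ sinks $(v,T)$, $v\neq s$. In each transmission, the node sends the symbol on the edge entering the corresponding vertex. If the node has received nothing yet, this symbol is identically zero and the transmission is omitted, which destroys no other reception.
\end{IEEEproof}

\begin{coroll}
In the parameter range of Prop.~\ref{prop:lower}, the worst-case time to broadcast $k$ such messages over error-free links is $D+\Theta((k+\log n)\log\Delta)$. In every network, a single-message schedule of length $D+O(\log n\log\Delta)\leq D+O(\log^2n)$ is computable in deterministic polynomial time.
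\end{coroll}

When $\log\Delta=o(\log n)$, the additive term is of smaller order than that of the randomised construction in \cite{GPX} as well.

\section{Impact of Erasures on the Broadcast Time}\label{sec:erasures}

The schedule of Sec.~\ref{sec:limits} relies on knowing every reception in advance. Under erasures this knowledge is lost, and propagation also becomes slower. On a path whose links succeed with probability exactly $\theta$, the last node is reached within $T$ slots with probability at most $\pr\{\mathrm{Bin}(T,\theta)\geq D\}$. For fixed $\theta$, any reliable protocol thus needs $(1-o(1))D/\theta$ slots as $D$ grows. We now show that this speed can be approached in every network.

\begin{prop}\label{prop:noisy}
Let $\varepsilon,\theta\in(0,1]$ and $\delta\in(0,1)$. There is a randomised protocol that, with probability at least $1-\delta$, broadcasts $k$ messages within
\[
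(1+\varepsilon)\frac{D}{\theta}+O\!\left(\frac{1}{\varepsilon^{6}\theta^{2}}\Big(k+\log\frac n\delta\Big)\log\Delta\right)
\]
slots, using headers of $O(\log(nk/\delta)\log(2/\varepsilon))$ bits. The implied constants are absolute.
\end{prop}

\subsection{Forwarding policy}

Set
\[
\eta:=\frac{\varepsilon}{20},\qquad h:=\Big\lceil\frac2{\eta^3}\Big\rceil,\qquad W:=\Big\lceil\frac{(1+\eta)h}{\theta}\Big\rceil,\qquad b:=\Big\lceil\log\frac{nk}\delta\Big\rceil,
\]
and let $q$ be the smallest power of two with $q\geq1/\eta$. We use the lanes of Prop.~\ref{prop:lanes} with length $h$. Messages are viewed as vectors over $\mathbb F_q$. They are grouped into \emph{generations} $g=0,\dots,\lceil k/b\rceil-1$ of $b$ messages each, padding with zeros where needed. A packet carries a linear combination of the messages of one generation. Its header holds the index $g$ and the coefficient vector in $\mathbb F_q^b$.

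Time is divided into frames $t=1,2,\dots$, each made of $W$ lane slots followed by one access slot. To pipeline the generations, define
\[
\gamma:=1-8\eta,\quad\lambda:=\frac{\theta}{72L},\quad A:=2+\frac1\lambda,\quad R:=\frac{b(1+\ln q)}{\lambda},\quad M:=\frac{R+A+3}{\gamma},
\]
and assign to each node the potential
\[
\phi(u):=\ell(u)/h+A\,d(u).
\]
Node $u$ \emph{works on} generation $g$ in frame $t$ if
\begin{equation}\label{eq:window}
gM<t-\phi(u)/\gamma\leq(g+1)M .
\end{equation}
When asked to generate a packet, a node takes a uniformly random element of the span of the packets it holds for the generation it works on. The source holds all messages from the start. A node that works on no generation, or holds nothing for it, stays silent. Frame $t$ proceeds as follows.
\begin{itemize}
\item \emph{Lane slots.} The lanes of the tiers $j\equiv t\pmod2$ are \emph{active}. The head of an active lane generates one packet and repeats it in all $W$ slots. Each inner node listens until it receives this packet, and then repeats it in the remaining lane slots. The tail listens.
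\item \emph{Access slot.} Each member of a random access set $S_t$ generates a packet and sends it. The sets $S_t$ are drawn independently in advance, as part of the schedule.
\end{itemize}
Repetition within blocks of a path was used in \cite{CHHZ}, with blocks of length $\Theta(\log\log n)$. Here a lane is active in every second frame, so a failure is cheap and $h$ need not grow with $n$.

\subsection{Performance analysis}

We combine the projection technique of Haeupler \cite{Hae} with an analysis backwards in time, as introduced in \cite{GHK}.

\begin{IEEEproof}[Proof of Prop.~\ref{prop:noisy}]
\emph{Crossing a lane.} Distinct active lanes are disjoint and non-adjacent. This holds by construction within a tier, and different active tiers are at least $h\geq2$ levels apart. A lane is also an induced path. Consequently, the first node of the lane that lacks the packet has exactly one transmitting neighbour. The packet thus advances with conditional probability at least $\theta$ in each slot.

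Call an active lane \emph{open} in frame $t$ if a packet sent by its head would reach its tail. This event depends only on the erasures of that frame. By Chebyshev's inequality and $W\theta\geq(1+\eta)h$, its complement has probability at most
\begin{equation}\label{eq:open}
\pr\{\mathrm{Bin}(W,\theta)<h\}\leq\frac{W\theta}{(W\theta-h)^2}\leq\frac{1+\eta}{\eta^2h}\leq\eta .
\end{equation}

\emph{Projections.} Fix a generation $g$ and a non-zero $\mu\in\mathbb F_q^b$. A node \emph{knows} $\mu$ if it holds a packet of generation $g$ whose coefficient vector $c$ satisfies $\langle\mu,c\rangle\neq0$. A node that knows every non-zero $\mu$ holds a system of full rank, and it can decode the generation.

If a node knows $\mu$ and generates a packet of generation $g$, then $\langle\mu,c\rangle$ is uniform on $\mathbb F_q$. We may therefore realise the protocol as follows without changing its law. For every node, frame and role (head or access), draw in advance an independent uniform $\xi\in\mathbb F_q$. A node that knows $\mu$ and works on $g$ draws its packet uniformly subject to $\langle\mu,c\rangle=\xi$. All other packets are drawn as before.

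\emph{A backward walk.} Define the deadlines
\[
\tau(u):=gM+\frac{\phi(u)+R+1}{\gamma}.
\]
For a node $v\neq s$, let $t_0:=\lceil\tau(v)\rceil$ and $X_{t_0}:=v$. Given $X_t=u$, define $X_{t-1}$ by these rules:
\begin{itemize}
\item if $u$ is lane-fed, the lane ending at $u$ is active and open in frame $t$, and the corresponding $\xi$ of its head is non-zero, then $X_{t-1}$ is that head;
\item if $u$ is edge-fed, $S_t$ serves $u$ through some $w$, the link $(w,u)$ is unerased in the access slot, and the corresponding $\xi$ of $w$ is non-zero, then $X_{t-1}=w$;
\item otherwise $X_{t-1}=u$.
\end{itemize}
The walk stops when it reaches $s$ or when $t=0$. Each step uses only the randomness of one frame, and frames are independent. Every move lowers $\phi$, and by no more than $A+1$. Moreover, a move from $u$ to $w$ in frame $t$ has the following property:
\begin{itemize}
\item[(P)] if $w$ knows $\mu$ at the end of frame $t-1$ and works on $g$ in frame $t$, then $u$ knows $\mu$ at the end of frame $t$.
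\end{itemize}

Let $V_t:=\phi(X_t)+\chi_t$, where $\chi_t=1$ if $X_t$ is lane-fed and the lane ending there is inactive in frame $t$, and $\chi_t=0$ otherwise. We claim that, until the walk stops,
\begin{equation}\label{eq:drift}
\ex\big[e^{\lambda(V_{t-1}-V_t)}\,\big|\,X_{t_0},\dots,X_t\big]\leq e^{-\lambda\gamma}.
\end{equation}
There are three cases.
\begin{enumerate}
\item $X_t$ is lane-fed and its lane is inactive. The lane is then active in frame $t-1$, so $V_{t-1}-V_t=-1$.
\item $X_t$ is lane-fed and its lane is active. By \eqref{eq:open} and $1/q\leq\eta$, the walk moves to the head with probability at least $1-2\eta$. If the head is itself lane-fed, its lane belongs to the preceding tier and is active in frame $t-1$. A move thus always gives $V_{t-1}-V_t=-1$, whereas staying gives $+1$. As $\lambda\leq1/2$, the expectation is at most
\[
e^{-\lambda}\big(1+2\eta(e^{2\lambda}-1)\big)\leq e^{-\lambda}(1+8\eta\lambda)\leq e^{-\lambda\gamma}.
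\]
\item $X_t$ is edge-fed. By Lemma~\ref{lem:access}, the walk moves with probability at least $\theta(1-1/q)/(18L)\geq2\lambda$. In that case $V_{t-1}-V_t\leq-A+2=-1/\lambda$, and otherwise $V$ is unchanged. The expectation is at most $1-2\lambda(1-e^{-1})\leq e^{-\lambda}$.
\end{enumerate}
This proves \eqref{eq:drift}. Hence $\exp(\lambda[V_t-V_{t_0}+\gamma(t_0-t)])$, stopped with the walk, is a non-negative supermartingale for decreasing $t$, with initial value one. By the maximal inequality, except with probability $e^{-\lambda R}=e^{-b}q^{-b}$, we have $V_t-V_{t_0}+\gamma(t_0-t)<R$ at all times up to and including the stop. Using $V_t\geq\phi(X_t)$, $V_{t_0}\leq\phi(v)+1$ and $t_0\geq\tau(v)$, this gives
\begin{equation}\label{eq:good}
t>gM+\phi(X_t)/\gamma\qquad\text{throughout the walk.}
\end{equation}
Since \eqref{eq:good} cannot hold at $t=0$, the walk then ends at $s$.

\emph{Meeting the deadlines.} Assume that \eqref{eq:good} holds for the walks of all nodes. We show by induction on $\phi(v)$ that each $v\neq s$ knows $\mu$ at the end of frame $\lceil\tau(v)\rceil$. Follow the walk of $v$ until the first moment $t^*$ at which either $X_{t^*}=s$, or $X_{t^*}\neq v$ and $t^*\geq\tau(X_{t^*})$. In both cases $X_{t^*}$ knows $\mu$ at the end of frame $t^*$, in the second case by induction.

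Consider a move from $u=X_t$ to $w=X_{t-1}$ with $t>t^*$. By \eqref{eq:good}, $t>gM+\phi(w)/\gamma$. By the choice of $t_0$ and $t^*$, we also have
\[
t<\tau(u)+1\leq gM+\frac{\phi(w)+A+R+2}{\gamma}+1\leq(g+1)M+\frac{\phi(w)}{\gamma}.
\]
Thus $w$ satisfies \eqref{eq:window} in frame $t$. Applying (P) to these moves in increasing order of time shows that $v$ knows $\mu$ at the end of frame $t_0$.

\emph{Conclusion.} A union bound over nodes, generations and vectors $\mu$ shows that all nodes decode all generations by their deadlines, except with probability $nkq^b\cdot e^{-b}q^{-b}\leq\delta$. By \eqref{eq:depth}, the last deadline is met within
\[
\Big\lceil\frac kb\Big\rceil M+\frac{D/h+A\,(h+(2h+1)\log n)}{\gamma}
\]
frames. A frame has $W+1\leq(1+2\eta)h/\theta$ slots, and $(1+2\eta)/\gamma\leq1+\varepsilon$. The term in $D$ therefore contributes at most $(1+\varepsilon)D/\theta$ slots. The stated bound on the other terms follows from $h=O(\varepsilon^{-3})$, $A=O(L/\theta)$, $M=O(bL\log q/\theta)$ and $b\lceil k/b\rceil\leq k+b=O(k+\log(n/\delta))$.
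\end{IEEEproof}

For fixed $\theta$ and $\delta=1/n$, broadcast thus takes $(1+o(1))D/\theta$ slots whenever $(k+\log n)\log\Delta=o(D)$. For fixed $\varepsilon$, the additive term has the order that Prop.~\ref{prop:lower} requires even without erasures.

\section{Gossiping Performance}\label{sec:gossip}

We return to error-free links and use the lanes in the opposite direction, to gather all messages at $s$. A hop outside the lanes may now take order $\Delta$ slots, because every sender has to be heard. We therefore distinguish two kinds of detours. Those in crowded areas are expensive, but they merge many tokens and are thus rare. The others meet little interference and are cheap. A distinction of this type was made for ranked trees in \cite{CMX}.

We need the following property of minimal covering sets \cite{GPoX}, whose proof is recalled in App.~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
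Let $U$ and $Y$ be disjoint node sets such that every node of $U$ has a neighbour in $Y$. Then $U$ can be partitioned in polynomial time into at most $\Delta$ parts such that each $u\in U$ is, for some $y\in Y$, the only neighbour of $y$ in its part.
\end{lemma}

\begin{prop}\label{prop:gossip}
Over error-free links, a gossiping schedule of length $2D+O(\Delta\log n/\log\Delta)$ can be computed in deterministic polynomial time.
\end{prop}
\begin{IEEEproof}
We gather all messages at $s$ in $D+O(\Delta\log n/\log\Delta)$ slots. Prop.~\ref{prop:det} with $k=1$ then distributes their union, and the claim follows from $\log^2\Delta=O(\Delta)$.

\emph{Lanes and shortcuts.} Let $\kappa:=\lceil\frac12\log\Delta\rceil$ and $x:=2^\kappa$, so that $2\leq x\leq2\sqrt\Delta$. A token of rank $\rho$ has \emph{class} $\lfloor\rho/\kappa\rfloor$. We run the construction of Prop.~\ref{prop:lanes} with $h=1$ and one change. At each level, before the merging rule, we apply the following two rules for as long as either is possible.
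\begin{itemize}
\item[(R1)] If a token is within distance $7$ of a token of higher class, remove it and let its node point to the node of the latter.
\item[(R2)] If at least $x$ tokens of the same class $i$ lie within distance $7$ of one of them, keep that one and raise its rank to $(i+1)\kappa$. Remove the others and let their nodes point to its node.
\end{itemize}
Neither rule increases the sum of $2^{\mathrm{rank}}$, so ranks are still at most $\log n$. The class strictly increases along the pointers that these rules create. When neither rule applies, tokens within distance $7$ of each other have the same class. Each token then has fewer than $x$ tokens within that distance.

For each pointer created afterwards by the merging rule, fix a path of at most $3$ edges realising it, and call this path a \emph{shortcut}. Within one level, greedily colour the shortcuts with $x$ colours so that start nodes of the same colour are at distance at least $8$. Shortcuts of that level with the same colour are then disjoint and non-adjacent. A shortcut of level $\ell$ stays within levels $\ell-1,\dots,\ell+1$. Appending $\ell\bmod4$ to the colour therefore extends this property to the whole network, with $4x$ colours.

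Let $d'(v)$ be the least cost of a walk from $v$ to $s$, where an edge costs $1$, a shortcut costs $1/\kappa$, and a lane crossed from tail to head costs $0$. The walk along pointers and lanes uses at most $\log n$ shortcuts and at most $(\log n)/\kappa$ pointers created by (R1) or (R2). Hence
\[
d'(v)\leq d^*:=8(\log n)/\kappa .
\]
Call $\lfloor d'(v)\rfloor$ the \emph{layer} of $v$. Layers of adjacent nodes differ by at most one. For $i\geq1$, let $U_i$ be the set of nodes of layer $i$ that have a neighbour in layer $i-1$. Partition $U_i$ by Lemma~\ref{lem:cover}, with layer $i-1$ as $Y$.

\emph{Schedule.} In epoch $e\geq1$, a node of level $\ell$ has an edge slot $D-\ell+9e-8$, a shortcut slot $D-\ell+9e-5$ and a lane slot $D-\ell+9e-2$. Whenever it transmits, it sends all it knows. As in Prop.~\ref{prop:det}, transmissions can disturb each other only if they use the same type of slot in the same epoch. A packet sent in one of these slots arrives before the receiver's slot of the next type. The slots are used as follows.
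\begin{itemize}
\item Edge slots cycle through the $3\Delta$ pairs $(a,m)\in\{0,1,2\}\times\{1,\dots,\Delta\}$. For the pair $(a,m)$, the $m$-th part of every $U_i$ with $i\equiv a\pmod3$ transmits. A node of layer $i-1$ is then silent, and all its transmitting neighbours lie in $U_i$. Every node of $U_i$ is thus heard by some node of layer $i-1$ once per cycle.
\item Shortcut slots cycle through the $4x$ colours, with three consecutive epochs for each. In these epochs, all shortcuts of that colour are crossed edge by edge without collisions.
\item In the lane slots, all tails transmit. A head hears its tail one slot before its own lane slot, so any run of consecutive lanes is crossed within one epoch.
\end{itemize}

\emph{Duration.} Follow one copy of a message, currently at $v\neq s$, and consider the first step of a cheapest walk from $v$. If it is a lane or a shortcut, follow it. A lane preserves $d'$ and lowers the level, while a shortcut lowers $d'$ by $1/\kappa$ and takes $O(x)$ epochs. If the step is an edge, then $v\in U_i$ for its layer $i$. Within $O(\Delta)$ epochs the copy reaches some node of layer $i-1$, from which we continue.

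The layer never increases, so there are at most $d^*$ edge steps. At most $\kappa$ shortcut steps start in any one layer, which gives at most $\kappa(d^*+1)$ in total. Each run of lanes between these steps takes at most one epoch. All messages therefore reach $s$ within
\[
O\big(\Delta d^*+x\kappa(d^*+1)\big)=O\Big(\frac{\Delta\log n}{\log\Delta}+\sqrt\Delta\,\log n\Big)=O\Big(\frac{\Delta\log n}{\log\Delta}\Big)
\]
epochs. The first $e$ epochs end by slot $D+9e$, which completes the proof.
\end{IEEEproof}

Both terms are needed. Two nodes can be at distance $2D$. Moreover, in a complete tree whose inner nodes have $\Delta-1\geq2$ children, a parent must hear each child separately after that child has collected its own subtree. This takes $\Delta-1$ slots per level, and it gives the bound $\Omega(\Delta\log n/\log\Delta)$ noted in \cite{CMX}.

\section{Conclusions}\label{sec:concl}

We have shown that, at the price of logarithmically many short detours, the fast paths of a radio network can be made free of interference. For error-free links, this determines the worst-case broadcast time as $D+\Theta((k+\log n)\log\Delta)$ and the worst-case gossiping time as $\Theta(D+\Delta\log n/\log\Delta)$, with deterministic polynomial-time constructions in both cases. Under random erasures, the same structure combined with random linear coding approaches the speed of an isolated path, while the additive term keeps its order. We have not tried to optimise constants. In particular, the best dependence on $\varepsilon$ and $\theta$ in Prop.~\ref{prop:noisy} remains open, as does the cost of building the lanes when the topology is unknown.

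\appendices
\section{Proof of Lemma~\ref{lem:access}}\label{app:access}

Let $v$ be edge-fed, with $m\in\{1,\dots,\Delta\}$ neighbours $u$ satisfying $d(u)=d(v)-1$. With probability $1/(3L)$, we have both $a\equiv d(v)-1\pmod3$ and $2^{i-1}\leq m<2^i$. Then neither $v$ nor any of its other neighbours can belong to $S$. Exactly one of the $m$ neighbours belongs to $S$ with probability
\[
m2^{-i}(1-2^{-i})^{m-1}\geq\tfrac12(1-2^{-i})^{2^i-1}\geq\frac1{2e}>\frac16 ,
\]
which proves the first claim.

For the second claim, the expected served weight is at least a fraction $1/(18L)$ of the total. Choose the best of the $3L$ pairs $(a,i)$. Then decide the membership of the nodes one at a time, never decreasing the conditional expectation of the served weight. Each such expectation is a weighted sum of probabilities that exactly one of several independent events occurs, so it is computable in polynomial time. \hfill$\blacksquare$

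\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Take an inclusion-minimal $Y'\subseteq Y$ such that every node of $U$ has a neighbour in $Y'$. By minimality, each $y\in Y'$ has a neighbour $u_y\in U$ that is adjacent to no other node of $Y'$. The nodes $u_y$ form the first part, and $u_y$ is the only neighbour of $y$ in it. Remove this part from $U$ and repeat with $Y'$ in place of $Y$. In each repetition, every retained node of $Y$ loses a neighbour in $U$. Hence $U$ is empty after at most $\Delta$ repetitions. \hfill$\blacksquare$

\end{document}
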